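\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}

\title[An elementary proof of weighted Singer vanishing]{An elementary proof of the weighted Singer conjecture in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Coxeter group whose nerve triangulates $S^{n-1}$, with $n\geq 3$. We show that for $\Q\leq\one$ the weighted $L^2$-homology of its Davis complex vanishes in degrees $n-1$ and $n$. This gives Mogilski's theorems on the weighted Singer conjecture in dimensions three and four, without their restrictions on the nerve. The proof is a short argument about level sets of a function on the Cayley graph. It uses no hyperbolic geometry and no case of the unweighted conjecture. We also deduce Mogilski's theorem on nerves that are flag $3$-manifolds.
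\end{abstract}
\maketitle

Let $(W,S)$ be a Coxeter system with $S$ finite, let $L$ be its nerve, and let $\Sigma_L$ be its Davis complex \cite{Davis1,Davis}. This complex is contractible, and it is an $n$-manifold when $L$ triangulates $S^{n-1}$. A \emph{multiparameter} $\Q=(q_s)_{s\in S}$ assigns a positive number to each generator, with conjugate generators receiving equal numbers. It determines weighted $L^2$-homology spaces $L^2_\Q H_k(\Sigma_L)$, whose von Neumann dimensions are written $L^2_\Q b_k(\Sigma_L)$ \cite{Dymara,DDJO}. Davis, Dymara, Januszkiewicz and Okun proposed the following \cite[Conjecture 14.7]{DDJO}.

\begin{conjecture}[Weighted Singer Conjecture]\label{conj}
If $L$ triangulates $S^{n-1}$ and $\Q\leq\one$, then $L^2_\Q H_k(\Sigma_L)=0$ whenever $k>n/2$.
\end{conjecture}

The case $\Q=\one$ is the ordinary Singer conjecture for $W$. For $n=3$ it follows from work of Lott--L\"uck \cite{LL} and geometrization. For $n=4$ it is due to Davis--Okun \cite{DO} for right-angled groups and to Okun--Schreve \cite{OS} in general. Three recent preprints also treat the unweighted problem. Avramidi--Okun--Schreve \cite{AOS} give a new proof for right-angled groups with $n=3$. The preprint \cite{OAI} covers all closed aspherical $4$-manifolds. Choi \cite{Choi} covers closed aspherical manifolds of any dimension whose groups virtually embed in right-angled Artin groups.

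For general $\Q$, the right-angled case with $n\leq4$ was settled in \cite{DDJO}. The main theorem of Mogilski \cite{Mog} is the case $n=3$, apart from the nine Lann\'er groups, whose nerves are dual to hyperbolic simplices. He deduces the case $n=4$ when some vertex link is a full subcomplex and is not one of those nine nerves. His proof combines a case analysis based on Andreev's theorem, weighted de Rham cohomology of $\mathbb H^3$, quasiconformal estimates on equidistant surfaces, and a vanishing theorem for disk nerves from \cite{Mog2}. We replace these by one argument that applies to every spherical nerve.

\begin{theorem}\label{thm:main}
If $L$ triangulates $S^{n-1}$, $n\geq3$, and $\Q\leq\one$, then
$$L^2_\Q H_k(\Sigma_L)=0\quad\text{whenever } k\geq n-1.$$
\end{theorem}

For $n=3,4$ the conditions $k\geq n-1$ and $k>n/2$ agree. Both results of \cite{Mog} are therefore contained in the next statement, which also includes the Lann\'er groups.

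\begin{cor}
Conjecture \ref{conj} holds for $n=3$ and for $n=4$.
\end{cor}

A Mayer--Vietoris argument then gives the remaining theorem of \cite{Mog}.

\begin{theorem}\label{thm:manifold}
If $L$ is a flag complex that triangulates a $3$-manifold and $\Q\leq\one$, then $L^2_\Q H_k(\Sigma_L)=0$ whenever $k\geq3$.
\end{theorem}

By duality and continuity in $\Q$, Theorem \ref{thm:main} comes down to showing that a function on $W$ with finite energy for an exponentially growing weight has a limit at infinity. Suppose it does not. Then almost every intermediate level set has far-away pieces on which the function and its translates are nearly constant. When $n\geq3$ these pieces must cross many walls. The reflections in those walls generate an infinite parabolic subgroup, and that subgroup determines the level. This is impossible, because there are only countably many parabolic subgroups.

Several of the ideas come from earlier work. Bourdon and Kleiner \cite{BK} obtain parabolic subgroups from the walls that meet a connected set in the boundary of a hyperbolic Coxeter group. Level sets of a finite-energy function and of its translates, and the cocycles carried by their components, are central to \cite{OAI}. There they are used to construct and analyze a boundary, a step that reflections allow us to omit. Lemma \ref{lem:small} is Karlsson's estimate for Floyd metrics \cite{Karlsson}, applied to half-spaces, and Lemma \ref{lem:generic} is the classical length--area argument. The final truncation is standard in potential theory on networks (see \cite{Soardi}) and also appears in \cite{OAI}.

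\subsection{Weighted cochains.}

We write $\Sigma=\Sigma_L$ and use its cellulation by Coxeter cells. There is one cell for each coset $wW_T$ of a finite special subgroup. It has \emph{type} $T$, dimension $|T|$ and vertex set $wW_T$, so the $1$-skeleton is the Cayley graph. Let $\ell$ denote word length. The weight of a cell $\sigma$ is $q_\sigma=q_{s_1}\cdots q_{s_j}$, where $s_1\cdots s_j$ is a reduced word for its shortest vertex.

The space $L^2_\Q H^k(\Sigma)$ is computed from the real cochains $z$ with $\|z\|_\Q^2=\sum q_\sigma z(\sigma)^2<\infty$, as the kernel of the usual coboundary $\delta$ modulo the closure of its image. Dually, $L^2_\Q H_k(\Sigma)$ is computed from the chains with $\sum q_\sigma^{-1}z(\sigma)^2<\infty$ and the usual boundary. Each of the two spaces is zero exactly when $L^2_\Q b_k(\Sigma)=0$. See \cite[Chapter 20]{Davis} for these foundations. We quote two general properties of the theory.

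\begin{itemize}
\item \emph{Continuity} \cite[Theorem 7.7]{DDJO}. For every Coxeter system and every $k$, the number $L^2_\Q b_k(\Sigma)$ is a continuous function of $\Q$.
\item \emph{Duality} \cite{Dymara}, \cite[Section 14]{DDJO}. If $L$ triangulates $S^{n-1}$, then $L^2_\Q b_k(\Sigma)=L^2_{\Q^{-1}}b_{n-k}(\Sigma)$.
\end{itemize}

Until the proof of Theorem \ref{thm:main} is complete, $L$ triangulates $S^{n-1}$ and $n\geq3$. In particular, $W$ is infinite.

\subsection{Half-spaces and complements of balls.}

A \emph{reflection} is a conjugate $r$ of an element of $S$. Its \emph{half-space} is
$$U_r=\{w\in W\mid \ell(rw)<\ell(w)\}.$$
We use the following standard facts \cite[Chapter 4]{Davis}. The set $U_r$ is convex in the Cayley graph, its complement is $rU_r$, and every edge joining it to its complement has the form $\{w,rw\}$. If $s_1\cdots s_j$ is a reduced word for $w$, then the reflections $r$ with $w\in U_r$ are the $j$ distinct elements
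\begin{equation}\label{eq:refl}
r_i=s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1,\qquad 1\leq i\leq j.
\end{equation}

Let $X_m\subset\Sigma$ be the subcomplex of cells all of whose vertices have length greater than $m$. The next lemma is the only place where we use $n\geq 3$.

\begin{lemma}\label{lem:ends}
For every $m\geq0$, the complex $X_m$ is connected and $H_1(X_m;\mathbb Z/2)=0$.
\end{lemma}

\begin{proof}
Let $D$ be the Davis chamber and let $P=\bigcup_{\ell(w)\leq m}wD$. The finite complex $P$ is contractible: when chambers are added in order of length, each meets the union of its predecessors in a contractible set \cite[Chapter 8]{Davis}. In the barycentric subdivision of $\Sigma$, the complex $P$ is spanned by the barycenters of the cells with a vertex of length at most $m$, and $X_m$ is spanned by the other barycenters. Hence $\Sigma-P$ deformation retracts to $X_m$. Poincar\'e duality in the contractible $n$-manifold $\Sigma$, with coefficients in $\mathbb Z/2$, now gives
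\[
\widetilde H_i(X_m)\cong H_{i+1}(\Sigma,\Sigma-P)\cong H^{n-1-i}(P)=0\qquad\text{for } i=0,1.\qedhere
\]
\end{proof}

\subsection{Level sets.}

In this subsection we assume that $q_s>1$ for every $s\in S$, and we fix a function $f\colon W\to\mathbb R$ with $\|\delta f\|_\Q<\infty$. For a set of vertices or a subcomplex $Y$, let $\osc(Y)$ be the supremum of $|f(v)-f(v')|$ over vertices $v,v'$ of $Y$.

\begin{lemma}\label{lem:small}
The function $f$ is bounded. For each $\varepsilon>0$, all but finitely many reflections $r$ satisfy $\osc(U_r)<\varepsilon$.
\end{lemma}

\begin{proof}
Put $\theta=(\min_s q_s)^{-1/2}<1$. Since $\|\delta f\|_\Q<\infty$, there is a constant $M$ with $|f(v)-f(v')|\leq M\theta^{\ell(v)}$ for every edge $\{v,v'\}$. A geodesic has at most $2j+1$ vertices of length $j$, because any two of them are within distance $2j$. So a convex set $Y$ with no element of length less than $R$ satisfies
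$$\osc(Y)\leq M\sum_{j\geq R}(2j+1)\theta^j.$$
Taking $Y=W$ and $R=0$ shows that $f$ is bounded. The right side tends to $0$ as $R\to\infty$, and by \eqref{eq:refl} only finitely many $U_r$ contain an element of length less than $R$.
\end{proof}

Say that a cell $\sigma$ \emph{straddles} $c\in\mathbb R$ if it has vertices $v,v'$ with $f(v)\leq c<f(v')$. Let $Z_m(c)$ be the union of the closed cells of $X_m$ that straddle $c$.

\begin{lemma}\label{lem:generic}
Almost every $c\in\mathbb R$ has the following property. If $C_m$ is a component of $Z_m(c)$ for each $m$, then $\osc(gC_m)\to0$ as $m\to\infty$, for every $g\in W$.
\end{lemma}

\begin{proof}
The weights are at least $1$, each cell has boundedly many edges, and each edge lies in boundedly many cells. Thus $\sum_\sigma\osc(\sigma)^2<\infty$. For $g\in W$, the Cauchy--Schwarz inequality gives
$$\int_{\mathbb R}\ \sum_{\sigma\text{ straddles }c}\osc(g\sigma)\,dc=\sum_\sigma\osc(\sigma)\osc(g\sigma)\leq\sum_\sigma\osc(\sigma)^2<\infty.$$
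As $W$ is countable, for almost every $c$ the series under the integral converges for all $g$. Any two vertices of $C_m$ are linked by a chain of distinct straddling cells of $X_m$ in which consecutive cells share a vertex. Therefore $\osc(gC_m)$ is at most the part of the series indexed by cells of $X_m$, and this tail tends to $0$.
\end{proof}

\begin{lemma}\label{lem:cross}
Assume that the sets $\{f<c-1\}$ and $\{f>c+1\}$ are infinite. Then for every $m$ there is a component $C$ of $Z_m(c)$ with the following property. If $r$ is a reflection with $\ell(r)\leq m$ and $\osc(U_r)<1$, and $C$ has a vertex in $U_r$, then $C$ and $rC$ share a vertex.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ends}, there is an edge path $\gamma$ in $X_{2m}$ from a vertex $x$ with $f(x)<c-1$ to a vertex $y$ with $f(y)>c+1$. It traverses an odd number of edges that straddle $c$. So some component $C$ of $Z_m(c)$ contains an odd number of them.

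Each $2$-cell of $X_m$ has an even number of straddling edges, and they all lie in one component of $Z_m(c)$. Hence the straddling edges in $C$ form a mod $2$ cocycle on $X_m$. By Lemma \ref{lem:ends}, this cocycle takes the same nonzero value on all edge paths from $x$ to $y$ in $X_m$. In particular, every such path meets $C$.

Let $r$ be as in the statement, and suppose that all vertices of $C$ lie in $U_r$. Then $|f-c|<1$ on $U_r$, so $x,y\notin U_r$. Fold $\gamma$ by replacing each of its vertices $v\in U_r$ with $rv$. After deleting repetitions we have an edge path from $x$ to $y$ with no vertex in $U_r$. It lies in $X_m$, since $\ell(rv)\geq\ell(v)-\ell(r)>m$, and it misses $C$. This is a contradiction.

Thus the connected complex $C$ has vertices both inside and outside $U_r$. It therefore contains an edge $\{w,rw\}$, and $w\in C\cap rC$.
\end{proof}

\begin{lemma}\label{lem:limit}
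The values $f(w)$ converge to a finite limit as $\ell(w)\to\infty$.
\end{lemma}

\begin{proof}
Suppose not. Since $f$ is bounded, we may rescale it and add a constant so that $\{f<0\}$ and $\{f>3\}$ are infinite. Let $E$ be the uncountable set of those $c\in[1,2]$ with the property in Lemma \ref{lem:generic}. We claim that for each $c\in E$ there is a conjugate $G_c$ of a special subgroup such that $G_c$ contains infinitely many reflections and
\begin{equation}\label{eq:closure}
c\in\overline{f(U_r)}\quad\text{for every reflection } r\in G_c.
\end{equation}
The claim suffices. There are only countably many conjugates of special subgroups, so $G_c=G_{c'}$ for some $c\neq c'$. Then $\osc(U_r)\geq|c-c'|$ for infinitely many $r$, contrary to Lemma \ref{lem:small}.

To prove the claim, let $C_m$ be the component of $Z_m(c)$ provided by Lemma \ref{lem:cross}. Choose a vertex $v_m$ of $C_m$ and a reduced word for it. Restrict $m$ to a subsequence along which these words converge, letter by letter, to an infinite reduced word $s_1s_2\cdots$. Formula \eqref{eq:refl} defines distinct reflections $r_1,r_2,\dots$, and each $U_{r_i}$ contains $v_m$ for all large $m$. By Lemma \ref{lem:small}, there is a $k$ such that $\osc(U_{r_i})<1$ for all $i>k$. Put
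$$G_c=\langle r_i\mid i>k\rangle=(s_1\cdots s_k)\,\langle s_i\mid i>k\rangle\,(s_1\cdots s_k)^{-1}.$$

Call $g\in W$ \emph{good} if the supremum of $|f-c|$ over the vertices of $gC_m$ tends to $0$. The identity is good, because $C_m$ contains a straddling cell and $\osc(C_m)\to0$. If $g$ is good and $i>k$, then $gr_i$ is good. Indeed, $gr_iC_m$ shares a vertex with $gC_m$ for large $m$ by Lemma \ref{lem:cross}, and $\osc(gr_iC_m)\to0$ by Lemma \ref{lem:generic}. So every element of $G_c$ is good.

For a reflection $r\in G_c$, it follows that both $f(v_m)$ and $f(rv_m)$ tend to $c$. For each $m$, one of $v_m$ and $rv_m$ lies in $U_r$. This proves \eqref{eq:closure}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}

Since $\Sigma$ has dimension $n$, duality reduces the theorem to the statement
$$L^2_\Q b_0(\Sigma)=L^2_\Q b_1(\Sigma)=0\quad\text{for }\Q\geq\one.$$
Such a $\Q$ is the limit of the multiparameters $\lambda\Q$ as $\lambda$ decreases to $1$. By continuity, we may therefore assume that every $q_s>1$.

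A $0$-cocycle is a constant function on the infinite set $W$, so it has finite norm only if it is zero. A $1$-cocycle of finite norm is $\delta f$ for some $f\colon W\to\mathbb R$, because $\Sigma$ is contractible. By Lemma \ref{lem:limit} we may subtract a constant and assume that $f$ tends to $0$ at infinity. For $\varepsilon>0$, let
$$h_\varepsilon=\max(-\varepsilon,\min(f,\varepsilon)).$$
Then $f-h_\varepsilon$ has finite support. On every edge $|\delta h_\varepsilon|\leq\min(|\delta f|,2\varepsilon)$, so $\|\delta h_\varepsilon\|_\Q\to0$ as $\varepsilon\to0$, by dominated convergence. Thus $\delta f$ is the limit of the coboundaries $\delta(f-h_\varepsilon)$, and $L^2_\Q H^1(\Sigma)=0$.\qed

\begin{remark}
The proof includes $\Q=\one$, so it gives the ordinary Singer conjecture for Coxeter groups in dimensions three and four without any form of geometrization.
\end{remark}

\subsection{Proof of Theorem \ref{thm:manifold}.}

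We delete vertices one at a time, a method that goes back to \cite{DO} and is also used in \cite{DDJO,Mog}. A full subcomplex $A$ of a nerve $L$ is the nerve of the special subgroup generated by its vertices. Write $b_k(A)=L^2_\Q b_k(\Sigma_A)$, with $\Q$ restricted to that subgroup. Let $W\Sigma_A\subset\Sigma_L$ be the union of the cells whose types lie in $A$. Then $L^2_\Q H_k(W\Sigma_A)$ has dimension $b_k(A)$, and the sequences of a pair and of Mayer--Vietoris for such subcomplexes are weakly exact \cite[Chapter 20]{Davis}.

\begin{lemma}\label{lem:full}
Let $A$ be a full subcomplex of a nerve $L$ that triangulates $S^{n-1}$, $n\geq3$. If $\Q\leq\one$, then $b_k(A)=0$ for $k\geq n-1$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main} and the sequence of the pair $(\Sigma_L,W\Sigma_A)$, it is enough to show that a relative $n$-cycle $z$ of finite norm is zero. As $\Q\leq\one$, the coefficients of $z$ are square summable.

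Take an $n$-cell $wW_T$ whose type contains some $s\notin A$, and let $w$ be its longest vertex. The generators $u$ with $\ell(wu)<\ell(w)$ span a simplex of $L$ \cite[Chapter 4]{Davis}. This simplex contains the maximal simplex $T$, so it equals $T$. Choose $t\in T-\{s\}$, and let $T'=(T-\{t\})\cup\{t'\}$ be the other maximal simplex containing $T-\{t\}$.

The cell $wW_{T-\{t\}}$ is not in $W\Sigma_A$, and the only $n$-cells containing it are $wW_T$ and $wW_{T'}$. So $|z|$ agrees on these two cells. The second again has $s$ in its type, and it contains the vertex $wt'$, which is longer than $w$. Repeating the step gives infinitely many cells with the same value of $|z|$, so that value is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
First let $L$ be closed. We show that $b_k(A)=0$ for $k\geq3$ and every full subcomplex $A\subset L$, by induction on the number of vertices of $A$. If $A$ is empty, then $\Sigma_A$ is a point. Otherwise choose a vertex $t$ of $A$, and let $A-t$ be spanned by the other vertices. Links and stars in a flag complex are full, so the Mayer--Vietoris sequence gives
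$$b_k(A)\leq b_k(A-t)+b_{k-1}(\Lk_A t)+b_k(\St_A t).$$
The first term is zero by induction. The second is zero by Lemma \ref{lem:full}, since $\Lk_A t$ is full in the $2$-sphere $\Lk_L t$. For the third, start from the Coxeter system with nerve $\St_L t$. Adjoin a generator $t'$ that commutes with the vertices of $\Lk_L t$, with $m_{tt'}=\infty$ and $q_{t'}=1$. The new nerve is the suspension of $\Lk_L t$, a $3$-sphere in which $\St_A t$ is full, so Lemma \ref{lem:full} applies again. Taking $A=L$ finishes the closed case.

If $L$ has boundary, extend it to a triangulation of its double and subdivide barycentrically relative to $L$. The result is a closed flag $3$-manifold in which $L$ is full. It is the nerve of the Coxeter system obtained by labeling all new edges $2$. Give the new generators weight $1$ and apply the preceding paragraph.
\end{proof}

\end{document}
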